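\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{A short proof of the optimal boundary regularity for fast diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jin and Xiong on the optimal regularity, up to the boundary, of bounded solutions to the Dirichlet problem for the fast diffusion equation. It covers all exponents and all dimensions. The proof rests on time averages and the maximum principle, and uses no regularity theory for singular or degenerate equations.
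\end{abstract}

\section{Introduction}

Fix an exponent $p>1$ and a bounded domain $\om\subset\R^n$, $n\ge1$, whose boundary is smooth, and write $d(x)=\mathrm{dist}(x,\pa\om)$. We study the Dirichlet problem for the fast diffusion equation,
\begin{equation}\label{eq:main}
\pa_t u^p=\Delta u\quad\mbox{in }\om\times(0,\infty),\qquad u=0\quad\mbox{on }\pa\om\times(0,\infty).
\end{equation}
As in \cite{JX2}, a weak solution is a nonnegative function $u\in L^2_{loc}([0,\infty);H^1_0(\om))$ with $u^p\in C([0,\infty);L^1(\om))$ such that
\begin{equation}\label{eq:weak}
\int_\om u^p\varphi\,\ud x\,\Big|_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int_\om\big(u^p\pa_t\varphi-\nabla u\cdot\nabla\varphi\big)\,\ud x\,\ud t
\end{equation}
whenever $0\le t_1<t_2$ and $\varphi\in C^1(\overline\om\times[0,\infty))$ is zero on the lateral boundary. A nontrivial bounded solution has an extinction time $T^*\in(0,\infty)$, characterized by the property that $u(\cdot,t)\equiv0$ if and only if $t\ge T^*$.

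Berryman and Holland \cite{BH} described the behavior of $u$ as $t\to T^*$ under the hypothesis that $\pa_tu$, $\nabla u$, $\nabla\pa_tu$ and $\nabla^2u$ are continuous on $\overline\om\times(0,T^*)$, and they left this hypothesis as an open problem. The obstacle is that the coefficient $pu^{p-1}$ of $\pa_tu$ vanishes on $\pa\om$. Chen-DiBenedetto \cite{CD} showed that $u$ is H\"older continuous up to the boundary, and DiBenedetto-Kwong-Vespri \cite{DKV} showed that it is comparable to $d$. The survey of Bonforte-Figalli \cite{BF} gives a fuller history.

Jin and Xiong solved the problem, first in \cite{JX1} for $(n-2)p\le n+2$ and then in \cite{JX2} for every $p>1$. Their proof has three parts. A De Giorgi iteration for a weighted equation gives an a priori H\"older estimate for $u/d$. A Schauder theory for singular parabolic equations, built in \cite{JX1}, turns it into a priori estimates of higher order. A short time existence theorem for compatible initial data and an approximation argument then transfer these estimates to weak solutions.

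Other methods for the first part have since appeared for related equations. Lee-Yun \cite{LY} obtained boundary H\"older gradient estimates for degenerate and singular equations in nondivergence form by barriers, in the tradition of Krylov \cite{Kr}. Jin-Tu-Xiong-Zheng \cite{JTXZ} treated very fast diffusion by barriers followed by weighted Schauder estimates. Huo-Jin-Xiong \cite{HJX} used a blow-up argument and a Liouville theorem for the fractional porous medium equation.

In this paper we prove the theorem of \cite{JX2} without any of the three parts. For a non-integer $\sigma>0$, we write $C^\sigma$ for the H\"older space $C^{[\sigma],\sigma-[\sigma]}$.

\begin{thm}[Jin-Xiong \cite{JX2}]\label{thm:main}
Let $n\ge1$ and $p>1$, and let $u$ be a bounded weak solution of \eqref{eq:main} with extinction time $T^*>0$.
\begin{itemize}
\item For integer $p$, the function $u$ belongs to $C^\infty(\overline\om\times(0,T^*))$.
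\item For non-integer $p$, the function $u(x,\cdot)$ is smooth on $(0,T^*)$ at each $x\in\overline\om$. For each $l\ge0$ and $t\in(0,T^*)$, the derivative $\pa_t^lu(\cdot,t)$ belongs to $C^{2+p}(\overline\om)$, and its norm is locally bounded in $t$.
\end{itemize}
\end{thm}

We make some comments on the proof.

(i) Interior estimates and scaling give $|\pa_tu|\le Cd^{-p}$. Hence the linear equation satisfied by $\pa_tu$ has a potential of the critical size $d^{-2}$. If $u/d$ is merely continuous up to the boundary, the potential is $o(d^{-2})$, and a barrier comparable to $d^\gamma$, $0<\gamma<1$, absorbs it. The same barrier controls all higher time derivatives. This replaces the Schauder theory. Since we differentiate only in the interior, the argument applies to the weak solution itself, and no approximation is needed.

(ii) The continuity of $u/d$ comes from time averages. They solve Poisson equations with bounded right-hand sides, so they are $C^1$ up to the boundary. By an almost monotonicity in time, $u$ lies between its future and past averages. It remains to exclude a jump in time of the boundary slope, and the strong maximum principle does this after one blow-up. This replaces the weighted De Giorgi iteration.

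(iii) Several ingredients are borrowed. The monotonicity and its proof are due to B\'enilan-Crandall \cite{BC}. The estimates in Lemmas \ref{lem:twosided} and \ref{lem:interior} go back to \cite{DKV}. The idea of deriving boundary bounds from the monotonicity and the inverse of the elliptic operator is taken from Bonforte-V\'azquez \cite{BV}; see also \cite{BF}. Hopf type lemmas underlie the boundary estimates of \cite{LY,JTXZ,HJX} as well, and the barrier $d^\gamma$ is classical \cite[Chapters 4 and 6]{GT}. The plan of treating time derivatives first, through difference quotients, and then using elliptic estimates at each fixed time is that of \cite{JX1,JX2}. To our knowledge, the arguments in (i) and (ii) are new for this problem.

Section \ref{sec:basic} states the classical results that we quote and derives the basic bounds. Section \ref{sec:cont} proves that $u/d$ is continuous. Section \ref{sec:higher} estimates the time derivatives and completes the proof.

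\section{Some basic inequalities}\label{sec:basic}

We use the following four classical results.

\medskip
\noindent\textbf{(A) Comparison} (\cite{Otto}; see also \cite{Vaz}). If $u$ and $\tilde u$ are bounded weak solutions of \eqref{eq:main} and $u(\cdot,0)\le\tilde u(\cdot,0)$, then $u(\cdot,t)\le\tilde u(\cdot,t)$ for all $t>0$.

\medskip
\noindent\textbf{(B) Interior regularity} (\cite[Chapters III--V]{LSU}). A local weak solution of $\pa_tv^p=\Delta v$ in $B_{1/2}\times(-\tau,\tau)$ with $1/\Lambda\le v\le\Lambda$ is smooth, and
\[
|D_x^j\pa_t^kv(0,0)|\le C(n,p,\Lambda,\tau,j,k).
\]
This is the De Giorgi-Nash theorem followed by the usual Schauder estimates, as the equation is uniformly parabolic.

\medskip
\noindent\textbf{(C) The Poisson equation} (\cite[Chapters 6, 8 and 9]{GT}). Let $f$ belong to $H^1_0(\om)$, or be continuous on $\overline\om$ and zero on $\pa\om$. Then, for non-integer $\sigma>0$,
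\begin{equation}\label{eq:elliptic}
\|f\|_{C^{3/2}(\overline\om)}\le C\|\Delta f\|_{L^\infty(\om)},\qquad \|f\|_{C^{\sigma+2}(\overline\om)}\le C_\sigma\|\Delta f\|_{C^{\sigma}(\overline\om)},
\end{equation}
each left-hand side being finite when the right-hand side is. The local form of the first estimate, applied in the dilated domain $(\om-x_0)/r$, gives
\begin{equation}\label{eq:local}
\left|\frac{f(x_0+\theta r\nu)}{\theta r}-\pa_\nu f(x_0)\right|\le C\theta^{1/2}\sup_{\om\cap B_{2r}(x_0)}\Big(\frac{|f|}{r}+r|\Delta f|\Big)
\end{equation}
for $0<\theta<1$ and $0<r<r_0$. Here $\nu$ is the inner unit normal at $x_0\in\pa\om$, and $C$ and $r_0$ depend only on $\om$.

\medskip
\noindent\textbf{(D) Strong maximum principles} (\cite[Chapters 2 and 3]{PW}). Let $D$ be a domain. If $f\ge0$ is continuous, superharmonic and not identically zero in $D$, then in each bounded smooth domain $D'\subseteq D$ we have $f\ge c\,\mathrm{dist}(\cdot,\pa D')$ for some $c>0$ (Hopf's lemma). If $g\ge0$ is a smooth solution of $b\,\pa_tg=\Delta g$ in $D\times\R$, where $b$ is positive and continuous, and $g(x_1,t_1)=0$ for some $x_1\in D$, then $g=0$ for $t\le t_1$.

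\medskip
From now on $u$ is as in Theorem \ref{thm:main}, and $J$ denotes a compact subinterval of $(0,T^*)$. Constants may depend on $n$, $p$, $\om$, $u$ and $J$.

\begin{lem}\label{lem:mono}
For $0<t_1<t_2$,
\begin{equation}\label{eq:mono}
u(\cdot,t_2)\le(t_2/t_1)^{\frac1{p-1}}\,u(\cdot,t_1).
\end{equation}
\end{lem}

\begin{proof}
For $\lambda>1$, the function $\lambda u(x,\lambda^{1-p}t)$ is a weak solution with initial value $\lambda u(\cdot,0)$. By (A), it is at least $u(x,t)$. Take $t=t_2$ and $\lambda^{p-1}=t_2/t_1$.
\end{proof}

For an interval $I=[t_1,t_2]$, define the time average
\[
u_I=\frac1{t_2-t_1}\int_{t_1}^{t_2}u(\cdot,t)\,\ud t\in H^1_0(\om).
\]
Taking $\varphi$ independent of $t$ in \eqref{eq:weak}, we find
\begin{equation}\label{eq:average}
\Delta u_I=\frac{u^p(\cdot,t_2)-u^p(\cdot,t_1)}{t_2-t_1}.
\end{equation}
The right-hand side is bounded. By (C), $u_I\in C^{1}(\overline\om)$ and $u_I=0$ on $\pa\om$.

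\begin{lem}\label{lem:twosided}
For each $J$ there is $\Lambda\ge1$ such that
\begin{equation}\label{eq:twosided}
d/\Lambda\le u\le\Lambda d\quad\mbox{in }\om\times J.
\end{equation}
\end{lem}

\begin{proof}
Let $J=[t_1,t_2]$. By \eqref{eq:mono},
\[
C^{-1}u_{[t_2,T^*]}\le u(\cdot,t)\le Cu_{[t_1/2,t_1]}\quad\mbox{for }t\in J.
\]
The average on the right is at most $Cd$, since it is $C^1$ and zero on $\pa\om$. The average on the left satisfies $-\Delta u_{[t_2,T^*]}=u^p(\cdot,t_2)/(T^*-t_2)$, which is nonnegative and not identically zero. By Hopf's lemma it is at least $cd$.
\end{proof}

The equation $\pa_tu^p=\Delta u$ is preserved by the rescaling
\begin{equation}\label{eq:scaling}
U_r(y,s)=r^{-1}u(x_0+ry,\,t_0+r^{p+1}s).
\end{equation}

\begin{lem}\label{lem:interior}
The function $u$ is smooth in $\om\times(0,T^*)$, and for all $j,k\ge0$ and each $J$,
\begin{equation}\label{eq:interior}
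|D_x^j\pa_t^ku|\le C_{j,k}\,d^{\,1-j-k(p+1)}\quad\mbox{in }\om\times J.
\end{equation}
\end{lem}

\begin{proof}
Let $(x_0,t_0)\in\om\times J$ and $r=d(x_0)$. Use \eqref{eq:twosided} on a slightly larger interval. It shows that $U_r$ lies between two positive constants in $B_{1/2}\times(-\tau,\tau)$, where these constants and $\tau>0$ do not depend on $(x_0,t_0)$. Now apply (B).
\end{proof}

\section{Continuity of $u/d$ up to the boundary}\label{sec:cont}

The goal of this section is the following proposition.

\begin{prop}\label{prop:cont}
The quotient $u/d$ extends continuously to $\overline\om\times(0,T^*)$.
\end{prop}

\begin{proof}
Fix $x_0\in\pa\om$ and $t_0\in(0,T^*)$, and choose coordinates in which $x_0=0$ and the inner normal there is $e_n$. Let
\[
m=\liminf_{(x,t)\to(0,t_0)}\frac{u(x,t)}{d(x)},\qquad M=\limsup_{(x,t)\to(0,t_0)}\frac{u(x,t)}{d(x)}.
\]
By \eqref{eq:twosided}, $0<m\le M<\infty$. Since $u/d$ is continuous in the interior, it suffices to prove that $M\le m$.

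\medskip
Step 1. We compare $m$ and $M$ with the slopes of time averages. For small $r>0$, put $h=r^{p+1}$ and
\[
f_r^+=u_{[t_0+h,\,t_0+2h]},\qquad f_r^-=u_{[t_0-2h,\,t_0-h]},\qquad\lambda_r=\Big(\frac{t_0+2h}{t_0-2h}\Big)^{\frac1{p-1}}.
\]
By \eqref{eq:mono}, we have $\lambda_r^{-1}f_r^+(x)\le u(x,t)\le\lambda_rf_r^-(x)$ for $|t-t_0|\le h$. Divide by $d(x)$ and let $(x,t)\to(0,t_0)$, keeping $r$ fixed. As $f_r^\pm$ are $C^1$ on $\overline\om$ and zero on $\pa\om$, we obtain
\[
\pa_nf_r^+(0)\le\lambda_rm,\qquad\pa_nf_r^-(0)\ge\lambda_r^{-1}M.
\]
In $\om\cap B_{2r}$, \eqref{eq:average} and \eqref{eq:twosided} give $|f_r^\pm|\le Cr$ and $|\Delta f_r^\pm|\le Cr^p/h=C/r$. Hence \eqref{eq:local} yields
\begin{equation}\label{eq:slopes}
\frac{f_r^+(\theta re_n)}{\theta r}\le\lambda_rm+C\theta^{1/2},\qquad\frac{f_r^-(\theta re_n)}{\theta r}\ge\lambda_r^{-1}M-C\theta^{1/2}
\end{equation}
for $0<\theta<1$, with $C$ independent of $r$ and $\theta$.

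\medskip
Step 2. We let $r\to0$. Then $\lambda_r\to1$, and $d(ry)/r\to y_n$ locally uniformly in $\R^n_+=\{y_n>0\}$. By \eqref{eq:interior}, along a sequence $r\to0$ the functions $U_r$ in \eqref{eq:scaling} converge in $C^\infty_{loc}(\R^n_+\times\R)$ to a solution $U$ of $\pa_sU^p=\Delta U$. The definition of $m$ and \eqref{eq:mono} give
\[
U\ge my_n,\qquad\pa_sU\le0.
\]
Along the same sequence, $f_r^\pm(ry)/r$ converges to $F^\pm(y)=\int_1^2U(y,\pm s)\,\ud s$. Thus \eqref{eq:slopes} becomes
\begin{equation}\label{eq:slopes2}
F^+(\theta e_n)\le m\theta+C\theta^{3/2},\qquad F^-(\theta e_n)\ge M\theta-C\theta^{3/2}.
\end{equation}

\medskip
Step 3. We apply (D). The function $F^+-my_n$ is nonnegative in $\R^n_+$. It is superharmonic, because $\Delta F^+=U^p(\cdot,2)-U^p(\cdot,1)\le0$. By the first inequality in \eqref{eq:slopes2} and Hopf's lemma with $D'=B_1(e_n)$, it vanishes identically. Therefore the nonnegative function $g=U-my_n$ is zero for $1\le s\le2$. Since
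\[
pU^{p-1}\pa_sg=\Delta g\quad\mbox{in }\R^n_+\times\R,
\]
the parabolic strong maximum principle shows that $g=0$ for all $s\le2$. In particular, $F^-=my_n$. Letting $\theta\to0$ in the second inequality in \eqref{eq:slopes2}, we conclude that $M\le m$.
\end{proof}

We need the proposition only to improve the bound $|\pa_tu|\le Cd^{-p}$ of \eqref{eq:interior} as follows.

\begin{cor}\label{cor:small}
For each $J$, we have $d(x)^p\,\pa_tu(x,t)\to0$ as $d(x)\to0$, uniformly in $t\in J$.
\end{cor}

\begin{proof}
Fix $\theta\in(0,1)$, let $d=d(x)$ be small, and put $h=\theta d^{p+1}$. By \eqref{eq:interior}, $|\pa_t^2u|\le Cd^{-2p-1}$. Taylor's formula then gives
\[
d^p|\pa_tu(x,t)|\le\frac1\theta\cdot\frac{|u(x,t+h)-u(x,t)|}{d}+C\theta.
\]
By Proposition \ref{prop:cont}, $u/d$ is uniformly continuous on compact subsets of $\overline\om\times(0,T^*)$. So the first term tends to zero as $d\to0$, uniformly in $t\in J$. Since $\theta$ is arbitrary, the claim follows.
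\end{proof}

\section{Higher time derivatives and proof of Theorem \ref{thm:main}}\label{sec:higher}

Set
\[
a=pu^{p-1},\qquad L=a\,\pa_t-\Delta,
\]
so that $Lu=0$. Let $\phi\in C^\infty(\overline\om)$ solve $-\Delta\phi=1$ in $\om$ with $\phi=0$ on $\pa\om$. By Hopf's lemma, $\phi$ is comparable to $d$ and $\nabla\phi\ne0$ on $\pa\om$. The next lemma is the only estimate for $L$ that we need.

\begin{lem}\label{lem:barrier}
Let $0<\gamma<1$ and $J=[t_1,t_2]$. Suppose that $z$ is smooth in $\om\times J$, continuous on $\overline\om\times J$, and zero on $\pa\om\times J$ and at $t=t_1$. Then
\[
\sup_{\om\times J}d^{-\gamma}|z|\le C_\gamma\sup_{\om\times J}d^{2-\gamma}|Lz|,
\]
where $C_\gamma$ depends only on $\gamma$ and $\om$.
\end{lem}

\begin{proof}
For some $c=c(\gamma,\om)>0$ we have
\[
L\phi^\gamma=\gamma\phi^{\gamma-2}\big(\phi+(1-\gamma)|\nabla\phi|^2\big)\ge c\,d^{\gamma-2}.
\]
If $cK>\sup d^{2-\gamma}|Lz|$, then $L(\pm z-K\phi^\gamma)<0$. Since $a>0$, the functions $\pm z-K\phi^\gamma$ cannot attain a maximum in $\om\times(t_1,t_2]$. Hence $|z|\le K\phi^\gamma$.
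\end{proof}

We write $f=O^*(d^\beta)$ if, for each $\va>0$ and each $J$, there is a constant $C$ such that $|f|\le Cd^{\beta-\va}$ in $\om\times J$. The exponents add when such functions are multiplied.

Put $q_i=\pa_t^iu/u$ for $i\ge1$. Then $\pa_tq_i=q_{i+1}-q_1q_i$ and $\pa_tu^p=pu^pq_1$. Differentiating the equation $k$ times, we find by induction that
\begin{equation}\label{eq:diff}
\Delta\pa_t^ku=\pa_t^{k+1}u^p=a\,\pa_t^{k+1}u+u^pP_k(q_1,\dots,q_k),
\end{equation}
where $P_k$ is a polynomial and $P_0=0$.

\begin{prop}\label{prop:time}
For every $k\ge0$, we have $\pa_t^ku=O^*(d)$.
\end{prop}

\begin{proof}
The case $k=0$ is contained in \eqref{eq:twosided}. Assume the claim for all orders up to $k$, and let $f=\pa_t^ku$. Fix $\gamma\in(0,1)$, a function $\eta\in C_c^\infty(0,T^*)$, and an interval $J$ whose interior contains the support of $\eta$. For small $h>0$, let
\[
\delta_hf=\frac{f(\cdot,t+h)-f(\cdot,t)}{h},\qquad z=\eta\,\delta_hf,\qquad N_h=\sup_{\om\times J}d^{-\gamma}|z|.
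\]
By the induction hypothesis, $N_h$ is finite and Lemma \ref{lem:barrier} applies to $z$. It suffices to bound $N_h$ independently of $h$, for then $|\eta\,\pa_t^{k+1}u|\le Cd^\gamma$ follows by letting $h\to0$. The product rule for difference quotients gives
\begin{equation}\label{eq:Lz}
Lz=\eta\,\delta_h(Lf)-\eta\,(\delta_ha)\,\pa_tf(\cdot,t+h)+a\,\eta'\,\delta_hf.
\end{equation}
The constants below do not depend on $h$.

\medskip
Case 1: $k=0$. The first term in \eqref{eq:Lz} is zero. By \eqref{eq:interior}, $|\delta_hu|\le Cd^{-p}$, so the third term is bounded by $Cd^{-1}$. For the second term, \eqref{eq:twosided} and the mean value theorem give $|\delta_ha|\le Cd^{p-2}|\delta_hu|$. Let $\va>0$. By Corollary \ref{cor:small}, there is $\rho>0$, independent of $h$, such that the second term is bounded by $\va d^{-2}|z|$ where $d<\rho$. Where $d\ge\rho$, it is bounded by a constant, by \eqref{eq:interior}. Altogether,
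\[
|Lz|\le\va d^{-2}|z|+C_\va d^{-1}\quad\mbox{in }\om\times J.
\]
Since $d^{1-\gamma}$ is bounded, Lemma \ref{lem:barrier} gives $N_h\le C_\gamma\va N_h+C_\va'$. We choose $\va=1/(2C_\gamma)$ and obtain $N_h\le2C_\va'$.

\medskip
Case 2: $k\ge1$. We first show that
\begin{equation}\label{eq:rough}
\pa_tf=O^*(d^{-p}).
\end{equation}
For a smooth function $g$ of one variable, $\ell>0$ and $j\ge2$, we have
\[
|g'(t)|\le C_j\Big(\ell^{-1}\sup_{[t,t+\ell]}|g|+\ell^{j-1}\sup_{[t,t+\ell]}|g^{(j)}|\Big),
\]
by Taylor's formula and the equivalence of norms on polynomials of degree less than $j$. Apply this to $g=f(x,\cdot)$ with $\ell=d(x)^{p+1+\va}$, where $\va>0$ and $d(x)$ is small. By the induction hypothesis, the first term is at most $Cd^{-p-2\va}$. By \eqref{eq:interior}, the second is at most $Cd^{\,1+(j-1)\va-(k+1)(p+1)}$, which is bounded if $j$ is large. Away from the boundary $\pa_tf$ is locally bounded, so \eqref{eq:rough} holds.

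We now know that $q_1,\dots,q_k=O^*(d^0)$ and $q_{k+1}=O^*(d^{-p-1})$. By \eqref{eq:diff}, $Lf=-u^pP_k(q_1,\dots,q_k)$. Its time derivative is therefore $u^p$ times a polynomial in $q_1,\dots,q_{k+1}$ whose degree in $q_{k+1}$ is at most one. It follows that
\[
\pa_t(Lf)=O^*(d^{-1}),\qquad\pa_ta=(p-1)\,a\,q_1=O^*(d^{p-1}).
\]
By these bounds, \eqref{eq:rough} and the mean value theorem, each of the three terms in \eqref{eq:Lz} is $O^*(d^{-1})$, uniformly in $h$. As $\gamma-2<-1$, this gives $|Lz|\le Cd^{\gamma-2}$. Lemma \ref{lem:barrier} then yields $N_h\le C$.
\end{proof}

The regularity in $x$ now follows from the Poisson equation at each fixed time.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For non-integer $\sigma>0$, let $X^\sigma$ be the set of smooth functions $v$ on $\om\times(0,T^*)$ such that
\[
\sup_{t\in J}\|\pa_t^kv(\cdot,t)\|_{C^\sigma(\overline\om)}<\infty\quad\mbox{for every }k\ge0\mbox{ and every }J.
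\]
By Proposition \ref{prop:time}, each $\pa_t^ku$ extends continuously by zero to $\pa\om\times(0,T^*)$. Moreover, \eqref{eq:diff} shows that $\Delta\pa_t^ku=O^*(d^p)$, so this function is bounded in $\om\times J$. By \eqref{eq:elliptic}, $u\in X^{3/2}$.

Suppose that $u\in X^\sigma$ for some non-integer $\sigma>1$, and let $w=u/\phi$. Division by $\phi$ is a bounded map from $\{f\in C^\sigma(\overline\om):f=0\mbox{ on }\pa\om\}$ to $C^{\sigma-1}(\overline\om)$. Indeed, in coordinates that flatten the boundary,
\[
\frac{f(x)}{x_n}=\int_0^1\pa_nf(x',\theta x_n)\,\ud\theta,
\]
and $\phi/x_n$ is smooth and positive. Hence $w\in X^{\sigma-1}$. By \eqref{eq:twosided}, $w$ has a positive lower bound on each $\om\times J$, so $w^p\in X^{\sigma-1}$ as well. Now
\[
\Delta\pa_t^ku=\phi^p\,\pa_t^{k+1}(w^p)\quad\mbox{in }\om,\qquad\pa_t^ku=0\quad\mbox{on }\pa\om.
\]

If $p$ is an integer, then $\phi^p$ is smooth on $\overline\om$, and \eqref{eq:elliptic} gives $u\in X^{\sigma+1}$. By induction, all derivatives of $u$ in $x$ and $t$ are bounded in each $\om\times J$. Thus $u\in C^\infty(\overline\om\times(0,T^*))$.

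If $p$ is not an integer, then $\phi^p\in C^p(\overline\om)$, and \eqref{eq:elliptic} gives $u\in X^{\min\{\sigma+1,\,p+2\}}$. After finitely many steps we reach $u\in X^{p+2}$. Finally, $u(x,\cdot)$ is smooth for $x\in\om$ by Lemma \ref{lem:interior}, and it is identically zero for $x\in\pa\om$.
\end{proof}

\begin{rem}
Although the theorem does not require it, the estimates are uniform in the solution. Fix $T$ and $\Lambda$, and let $\mathcal F$ be the set of smooth solutions in $\om\times(0,T)$ that satisfy \eqref{eq:mono} and $d/\Lambda\le u\le\Lambda d$ there. Everything from Lemma \ref{lem:interior} on applies to $u\in\mathcal F$, with $T$ in place of $T^*$. The constants depend on $u$ only through $\Lambda$ and the modulus of continuity of $u/d$.

To see that this modulus is uniform, take a sequence $u_i\in\mathcal F$. By \eqref{eq:interior}, a subsequence converges locally uniformly to some $u\in\mathcal F$. By \eqref{eq:average} and \eqref{eq:elliptic}, $(u_i)_I\to u_I$ in $C^1(\overline\om)$ for each compact interval $I\subset(0,T)$, so $(u_i)_I/d\to u_I/d$ uniformly. Cover $J$ by finitely many short intervals. On each of them, \eqref{eq:mono} places $u_i$ between its averages over the two adjacent intervals of the same length, up to factors close to $1$. Since $u/d$ is continuous, it follows that $u_i/d\to u/d$ uniformly on $\overline\om\times J$. Thus $\{u/d:u\in\mathcal F\}$ is compact in $C(\overline\om\times J)$, and hence equicontinuous.
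\end{rem}

\end{document}
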